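\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{goal}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\title{Small sums of roots of unity:\\log-squared exceptional sets and sums of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cheng proved that a symmetric five-term sum of roots of unity of reduced conductor $N$ has $O((\log N)^{11})$ conjugates smaller than $\exp(-C(\log N)^{13})$. We lower both exponents to $2$, and our bound counts the exceptions of all conductors up to $N$ together. We also remove the restriction to five symmetric terms. For fixed $k\ge3$, a polynomial of degree less than a prime $p$, with $k$ terms and with complex coefficients of maximum modulus $1$, has modulus at least $\exp(-(\log p)^{k-1})$ at all but polylogarithmically many $p$th roots of unity. Both results are unconditional. They come from a count of the torsion points where a trigonometric polynomial is smaller than $N^{-\lambda}$, valid for every $\lambda\ge1$. The proof uses approximation by matrices of low rank, Wronskians evaluated at rational points, and a transcendence measure for $\pi$. A companion result uses periodicity to give explicit exponents for every length.
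\end{abstract}

\section{Introduction}
How often can a short sum of roots of unity be extremely small? A nonzero sum of $k$ powers of $\zeta_N=\exp(2\pi i/N)$ has a nonzero integer as its norm, so its modulus is at least $k^{-\varphi(N)}$. Myerson \cite{Myerson} asked for the true order of the minimum, and a lower bound $N^{-O_k(1)}$ is expected; see \cite{Hab}. Short of proving this, one can try to show that very few sums violate a bound of comparable strength.

Cheng \cite{Cheng} did so for the family
\[
 \alpha_N(a,b)=1+\zeta_N^a+\zeta_N^{-a}+\zeta_N^b+\zeta_N^{-b},\qquad \gcd(a,b,N)=1 .
\]
His main theorem says that $O((\log N)^{11})$ conjugates of a nonzero $\alpha_N(a,b)$ have modulus below $\exp\{-C(\log N)^{13}\}$. The proof depends on one particular plane curve. We replace the exponents $(11,13)$ by $(2,2)$, and we treat sums of any fixed length with arbitrary complex coefficients.

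\subsection{Motivation from numerical identity testing}
Chen--Kao \cite{ChenKao} test a polynomial identity by evaluating it numerically at a random conjugate of an algebraic point. Cheng observed that a polylogarithmic exceptional set makes the random choice unnecessary, since it is enough to try one more conjugate than there are exceptions. He proposed extending his theorem to classes of polynomials for this purpose. Theorem~\ref{thm:B} gives the extension to polynomials with a bounded number of terms. It can also be read as a quantitative relative of Chebotarev's theorem on the Fourier matrix of prime order $p$. Any $k$ columns, restricted to any sufficiently large polylogarithmic set of rows, have least singular value at least $\exp\{-(\log p)^{O_k(1)}\}$.

\subsection{Previous work}
Barber \cite{Barber} and Kalogirou \cite{Kalogirou} construct sums that are polynomially small. Two counting results preceded Cheng's. Habegger \cite{Hab} showed that $O(N^\varepsilon)$ rational points of height at most $N$ lie within $N^{-\lambda}$ of a suitable definable set and away from its algebraic part. His $\lambda$ comes from a compactness argument. He deduced polynomial lower bounds for sums of $p$th roots of unity for all but $O(X^\varepsilon)$ primes $p\le X$. Dimitrov \cite{Dimitrov} showed that only boundedly many nondegenerate sums of $N$th roots lie below the far smaller threshold $\exp(-\varepsilon\varphi(N))$. For rational points lying exactly on Pfaffian sets, polylogarithmic bounds are due to Binyamini--Novikov--Zak \cite{BNZ}.

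Our auxiliary polynomials come from the determinant method of Bombieri--Pila \cite{BP}, which Habegger and Cheng adapted to nearby points. The induction on dimension follows Pila--Wilkie \cite{PW}. Smooth charts of growing order are used as in \cite{CPW,BN}. Counting real zeros by Wronskians goes back to \cite{Polya,VP}. Section~\ref{sec:period} uses a zero estimate in the style of Masser and Philippon \cite{Masser,Philippon}, and a weighted covering by cosets like that of Amoroso--Viada \cite{AV}.

We add two things to these tools. A Liouville inequality for Wronskians at the rational points themselves replaces multiplicity estimates and \L ojasiewicz inequalities. The integer translates of the exceptional points supply the zero estimate that gives explicit exponents.

\subsection{The separation goal, the main results, and a companion result}
The statement one would most like to prove for five symmetric terms has no exceptions.

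\begin{goal}[Cheng \cite{Cheng}]
There are constants $B,C$ such that $|\alpha_p(a,b)|\ge\exp\{-C(\log p)^B\}$ whenever $p>5$ is prime and the five terms are distinct.
\end{goal}

We do not prove this conjecture. Our first result shows that its inequality, with $B=2$ and $C=1$, fails for only $O((\log X)^2)$ primes up to $X$.

\begin{maintheorem}\label{thm:A}
There is an absolute constant $C$ such that, for every $X\ge3$, at most $C(\log X)^2$ integer triples $(N,a,b)$ with $0\le a,b<N\le X$ and $\gcd(a,b,N)=1$ satisfy
\[
 |\alpha_N(a,b)|<\exp\{-(\log N)^2\}.
\]
In particular, if $N\ge3$ and $\gcd(a,b,N)=1$, then at most $C(\log N)^2$ embeddings $\sigma$ of $\Q(\zeta_N)^+$ satisfy $|\sigma(\alpha_N(a,b))|<\exp\{-(\log N)^2\}$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
For every $k\ge3$ there are constants $C,E$ such that the following hold for all $c_1,\ldots,c_k\in\C$ with $\max|c_j|=1$.
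\begin{enumerate}
\item Let $N\ge3$, let $a_1,\ldots,a_k\in\Z$, and put $g=\max_{i\ne j}\gcd(a_i-a_j,N)$. For all but $Cg(\log N)^E$ classes $t\bmod N$,
\[
 \Bigl|\sum_jc_j\zeta_N^{ta_j}\Bigr|\ge\exp\{-(\log N)^{k-1}\}.
\]
\item Let $X\ge3$. For all but $C(\log X)^E$ primes $p\le X$, every choice of distinct $a_1,\ldots,a_k\bmod p$ satisfies
\[
 \Bigl|\sum_jc_j\zeta_p^{a_j}\Bigr|\ge\exp\{-(\log p)^{k-1}\}.
\]
\end{enumerate}
Both assertions hold with $E=(k-1)(k-2)$ if the lower bounds are replaced by $\exp\{-C(\log N)^{E+1}\}$ and $\exp\{-C(\log p)^{E+1}\}$.
\end{maintheorem}

For prime $N$ and distinct exponents, $g=1$. In general the factor $g$ is needed, because $\zeta_N^{ta_i}-\zeta_N^{ta_j}$ can vanish for $g$ classes $t$. Zero coefficients are allowed. By collecting repeated terms, assertion 2 therefore covers all sums of $k$ roots of unity of order dividing $p$.

Both theorems are deduced from statements on the torus. Write $\e(s)=\exp(2\pi is)$. Fix a finite set $A\subset\Z^n$ of frequencies and let
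\[
 f(x)=\sum_{a\in A}c_a\e(a\cdot x),\qquad c_a\in\C .
\]
Such a function may vanish on a whole closed line in $\R^n/\Z^n$, and so at many torsion points. We therefore compare $|f(x)|$ with
\[
 \omega_f(x)=\inf_{v\in\Z^n\setminus\{0\}}\ \max_{s\in\R}|f(x+sv)|,
\]
and define, for real $N\ge3$,
\[
 \E(f,N,\delta)=\{x\in\Q^n/\Z^n:\ x\text{ has order at most }N,\ |f(x)|<\delta\,\omega_f(x)\}.
\]

\begin{theorem}[Exceptional sets at every scale]\label{thm:scale}
Let $n\ge2$. There are $E=E(n)$ and $C=C(A)$ such that, for all coefficients $c_a$, all $N\ge3$ and all $\lambda\ge1$,
\[
 \#\E(f,N,N^{-\lambda})\le C\lambda^{E}N^{C\lambda^{-1/(n-1)}}.
\]
One may take $E(2)=2$.
\end{theorem}

For fixed $\lambda$ this is a bound $O(N^\varepsilon)$ of Habegger's type, with the explicit dependence $\lambda=O(\varepsilon^{1-n})$ and uniformity in the coefficients. For $\lambda=(\log N)^{n-1}$ it is polylogarithmic. The companion result gives an explicit count in every dimension, at a smaller threshold.

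\begin{theorem}[Explicit exponents]\label{thm:explicit}
Let $n\ge1$ and $\mu=n(n-1)$. There is $C=C(A)$ such that, for all coefficients $c_a$ and all $N\ge3$,
\[
 \#\E\bigl(f,N,\exp\{-C(\log N)^{\mu+1}\}\bigr)\le C(\log N)^{\mu}.
\]
\end{theorem}

Section~\ref{sec:aux} constructs auxiliary polynomials, and Section~\ref{sec:wr} studies $f$ on their zero sets. Theorem~\ref{thm:scale} is proved in Section~\ref{sec:scale} and Theorem~\ref{thm:explicit} in Section~\ref{sec:period}. Section~\ref{sec:conj} deduces Theorems~\ref{thm:A} and~\ref{thm:B}, and Section~\ref{sec:limits} records what remains open.

\section{Polynomials through nearby rational points}\label{sec:aux}
For a polynomial or trigonometric polynomial $P$, let $\|P\|$ be the sum of the moduli of its coefficients. The denominator of $t\in\Q^n$ is its order in $\Q^n/\Z^n$. For a vector $t$ we put $\e(t)=(\e(t_1),\ldots,\e(t_n))$. The Mahler measure $M(P)$ is multiplicative and satisfies \cite{Mahler62}
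\begin{equation}\label{eq:mahler}
 2^{-\sum_i\deg_iP}\|P\|\le M(P)\le\|P\|_2\le\|P\|,
\end{equation}
where $\deg_i$ is the degree in the $i$th variable and $\|\cdot\|_2$ is the $L^2$ norm on the unit torus.

\subsection{A rank principle}
\begin{lemma}\label{lem:rank}
Let $d\ge1$ be an integer and $L\ge1$. Let $S\subset[-1,1]^n$ consist of rational points of denominator at most $e^L$. Suppose that a space of complex functions on $S$, of dimension $\rho\le\frac14\binom{d+n}n$, approximates every monomial of degree at most $d$ with uniform error at most $\eta=e^{-(2n+3)dL}$. Then some nonzero $Q\in\Z[t_1,\ldots,t_n]$ with $\deg Q\le d$ and $\|Q\|\le e^{(2n+1)dL}$ vanishes on $S$.
\end{lemma}
\begin{proof}
We may assume that $S$ is nonempty, so that $\rho\ge1$. The matrix $(t^\alpha)_{t\in S,\,|\alpha|\le d}$ has $\nu=\binom{d+n}n\le e^{nd}$ columns. Consider a square submatrix of size $2\rho$. Its operator norm is at most $\nu$, and its distance in that norm from a matrix of rank at most $\rho$ is at most $\nu\eta$. Hence its $\rho$ smallest singular values are at most $\nu\eta$, and its determinant has modulus at most
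\[
 (\nu^2\eta)^\rho\le e^{-3\rho dL}.
\]
Each row becomes integral on multiplication by a positive integer at most $e^{dL}$. A nonzero determinant would thus have modulus at least $e^{-2\rho dL}$. It follows that the matrix has rank less than $2\rho\le\nu/2$.

Choose a maximal independent set of rows and clear their denominators. Siegel's lemma \cite[Lemma~2.9.1]{BG} gives a nonzero integer vector in the kernel with entries at most $\nu e^{dL}$ in modulus. Take these entries as the coefficients of $Q$.
\end{proof}

In the rest of this section $1\le\Lambda\le L$, and $\kappa$ is a sufficiently large constant depending only on $n$. Given $d$, we use the notation
\begin{equation}\label{eq:param}
 \theta=e^{-L/\Lambda},\qquad \kappa_1=5n+4,\qquad D=\lceil\kappa_1d\Lambda\rceil .
\end{equation}
Thus $\theta<1/2$, $\theta^D\le e^{-\kappa_1dL}$ and $D\le2\kappa_1d\Lambda$.

\subsection{Small values of a trigonometric polynomial}
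\begin{proposition}\label{prop:aux}
Let $F\in\C[u_1,\ldots,u_n]$ be nonzero, with partial degrees at most an integer $R\ge1$. Put $d=\lceil\kappa R\Lambda^{n-1}\rceil$. Let $S$ be a set of rational points $t$ of denominator at most $e^L$ satisfying
\[
 \max_i|t_i|\le\theta/20,\qquad |F(\e(t))|\le e^{-\kappa dL}\|F\|.
\]
Then some nonzero $Q\in\Z[t_1,\ldots,t_n]$ with $\deg Q\le d$ and $\|Q\|\le e^{\kappa dL}$ vanishes on $S$.
\end{proposition}
\begin{proof}
For $|\alpha|\le d$ expand
\[
 \prod_j\Bigl(\frac{\log u_j}{2\pi i}\Bigr)^{\alpha_j}=\sum_\beta b_{\alpha\beta}(u-1)^\beta .
\]
The left side has modulus at most $1$ when all $|u_j-1|\le1/2$. Hence $|b_{\alpha\beta}|\le2^{|\beta|}$. Let $P_\alpha(u)$ be the sum of the terms with $\max\beta_j<D$. On the unit torus, $|P_\alpha|\le4^{nD}$. For $t\in S$ we have $|\e(t_j)-1|\le\theta/2$, so
\[
 |t^\alpha-P_\alpha(\e(t))|\le\sum_{\max\beta_j\ge D}\theta^{|\beta|}\le n2^ne^{-\kappa_1dL}.
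\]

Let $\mathcal V$ be the space of polynomials with all partial degrees less than $D$. Let $\mathcal V'$ be the orthogonal complement in $\mathcal V$, for $\|\cdot\|_2$, of the multiples of $F$ lying in $\mathcal V$. Since $D\ge R$,
\[
 \dim\mathcal V'\le D^n-(D-R)^n\le nRD^{n-1}\le\frac{n(2\kappa_1)^{n-1}}{\kappa}\,d^n\le\frac14\binom{d+n}n .
\]
Write $P_\alpha=FG_\alpha+P'_\alpha$ with $P'_\alpha\in\mathcal V'$. Then $\|FG_\alpha\|_2\le4^{nD}$, and \eqref{eq:mahler} gives $\|F\|\,\|G_\alpha\|\le8^{nD}$. For $t\in S$ and large $\kappa$,
\[
 |(FG_\alpha)(\e(t))|\le8^{nD}e^{-\kappa dL}\le e^{-\kappa_1dL}.
\]
So $P'_\alpha(\e(t))$ approximates $t^\alpha$ on $S$ with error at most $(n2^n+1)e^{-\kappa_1dL}\le e^{-(2n+3)dL}$. Apply Lemma~\ref{lem:rank}.
\end{proof}

\subsection{Points near a real algebraic set}
This subsection is needed only for Theorem~\ref{thm:scale} with $n\ge3$. We use the Yomdin--Gromov lemma in the form proved by Binyamini--Novikov \cite[Theorem~1]{BN}. Let $Z$ be the zero set in $[0,1]^n$ of a real polynomial of degree at most $m$, and suppose $\dim Z\le s$. For every $D\ge1$, the set $Z$ is covered by the images of $(2m)^{O_n(1)}D^s$ maps $\phi:(0,1)^s\to Z$ of class $C^D$ with $|\partial^\beta\phi_j|\le\beta!$ for all $j$ and all $|\beta|\le D$.

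\begin{proposition}\label{prop:cover}
Let $Z$ be the zero set in $[-1,1]^n$ of a real polynomial of degree at most $m$. Suppose $\dim Z<w$, where $1\le w\le n$, and fix $w$ of the coordinates. Put $d=\lceil\kappa\Lambda^{n-1}\rceil$. The rational points of $[-1,1]^n$ of denominator at most $e^L$ lying within $e^{-\kappa dL}$ of $Z$ are covered by the zero sets of $(2m\Lambda/\theta)^{O_n(1)}$ nonzero integer polynomials in the chosen coordinates. Each has degree at most $d$ and norm at most $e^{\kappa dL}$.
\end{proposition}
\begin{proof}
Apply the quoted theorem with $s=w-1$ and $D$ as in \eqref{eq:param}. After rescaling the cube, the charts satisfy $|\partial^\beta\phi_j|\le2\beta!$. Cut each domain into cubes of side at most $\theta/(2w)$. There are $(2m\Lambda/\theta)^{O_n(1)}$ pieces in all. Assign to each rational point $t$ under consideration a piece, and a parameter $z$ in that piece, with $|t-\phi(z)|\le e^{-\kappa dL}$.

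Let $|\alpha|\le d$. Up to order $D$, the Taylor series of $\phi^\alpha$ at any point is majorized by $2^d\prod_{j<w}(1-z_j)^{-d}$. Evaluating at $z_j=1/2$ gives $|\partial^\beta(\phi^\alpha)|/\beta!\le2^{wd+|\beta|}$. There are at most $w^D$ indices with $|\beta|=D$. By Taylor's formula, on a single piece $t^\alpha$ is approximated by a polynomial in $z$ of degree less than $D$, with error at most
\[
 2^{wd}\theta^D+de^{-\kappa dL}\le e^{-(2w+3)dL}.
\]
These polynomials form a space of dimension at most $D^{w-1}\le\frac14\binom{d+w}w$. Apply Lemma~\ref{lem:rank} in dimension $w$ to the projections of the points assigned to the piece, keeping one parameter for each projected point.
\end{proof}

\section{Wronskians and sublevel sets}\label{sec:wr}
From here to the end of Section~\ref{sec:period}, implied constants depend only on $A$.

Let $\D$ be a vector field with coefficients in $\Z[t_1,\ldots,t_n]$. For $b\in\Z^n$ define polynomials $p_{j,b}\in\Z[t,\tau]$ by
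\[
 p_{0,b}=1,\qquad p_{j+1,b}=\D p_{j,b}+\tau\,\D(b\cdot t)\,p_{j,b}.
\]
Then $\D^j\e(b\cdot t)=p_{j,b}(t,2\pi i)\,\e(b\cdot t)$. For a list $B$ of $s$ frequencies put $W_B=\det(p_{j,b})_{0\le j<s,\,b\in B}$. The Wronskian of the functions $\e(b\cdot t)$ with respect to $\D$ is $W_B(t,2\pi i)\prod_b\e(b\cdot t)$.

Suppose that the coefficients of $\D$ have degree $O(d)$ and norm $H^{O(1)}$, where $H\ge2d$, and that $B\subset A$ or $B\subset A-A$. Then $W_B$ and the $p_{j,b}$ with $j\le s$ have degree $O(d)$ in $t$, degree $O(1)$ in $\tau$, and norm $H^{O(1)}$. The following classical fact will show that our Wronskians are nonzero.

\begin{lemma}\label{lem:indep}
Suppose that $(a-b)\cdot t$ is nonconstant on an irreducible algebraic curve in $\C^n$ for all distinct $a,b\in B$. Then the functions $\e(b\cdot t)$, $b\in B$, are linearly independent on every disc in the curve.
\end{lemma}
\begin{proof}
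Otherwise take a shortest relation with coefficients in the function field of the curve. After division by one term it reads $1+\sum_b r_b\,\e((b-a)\cdot t)=0$, with each $r_b\ne0$. Differentiation gives a shorter relation, which must be trivial. Thus $dr_b/r_b=-2\pi i\,d((b-a)\cdot t)$. On the smooth projective model the left side has only simple poles. The right side is the differential of a nonconstant rational function, so it has a multiple pole. This is a contradiction.
\end{proof}

\subsection{Leaving a sublevel set from a rational point}
We use Mahler's transcendence measure for $\pi$ \cite{Mahler32}: for each $m$ there is $c_m$ such that $|P(\pi)|\ge(2\|P\|)^{-c_m}$ for every nonzero $P\in\Z[\tau]$ of degree at most $m$. Taking real and imaginary parts gives the same statement at $2\pi i$.

Let $d\ge1$ and $H\ge2d$. A \emph{$(d,H)$-system of rank $r$} consists of polynomials $Q_1,\ldots,Q_r\in\Z[t_1,\ldots,t_n]$, of degree at most $d$ and norm at most $H$, together with a set $I$ of $r$ coordinate indices. Its Jacobian is $J=\det(\partial Q_l/\partial t_j)_{l\le r,\,j\in I}$. Its \emph{locus} is
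\[
 \{t\in\C^n:Q_1(t)=\cdots=Q_r(t)=0,\ J(t)\ne0\}.
\]
The locus is smooth of dimension $n-r$, with local coordinates $t_j$, $j\notin I$. For $r=0$ it is $\C^n$.

\begin{lemma}\label{lem:escape}
There is $K=K(A)$ with the following property. Let $Y$ be an irreducible component of the locus of a $(d,H)$-system of rank $r<n$. Then there are a trigonometric polynomial $\tilde f$ with frequencies in $A$, equal to $f$ on $Y$, and a polynomial $W\in\C[t]$ of degree $O(d)$, not identically zero on $Y$, such that:
\begin{enumerate}
\item $\omega_f\le\|\tilde f\|$ on $Y\cap\R^n$.
\item Let $t_0\in Y\cap[-\frac12,\frac12]^n$ be rational, with denominator $q$ satisfying $q^d\le H$, and let $W(t_0)\ne0$. Then there is a regular path $\gamma:[-T,T]\to Y\cap\R^n$ with $\gamma(0)=t_0$, staying within $H^{-3}$ of $t_0$, such that $|f\circ\gamma|$ takes a value at least $H^{-K}\|\tilde f\|$ on each of $[-T,0]$ and $[0,T]$.
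\end{enumerate}
\end{lemma}
\begin{proof}
Call two frequencies $a,b$ equivalent if $(a-b)\cdot t$ is constant on $Y$. Let $B\subset A$ be a set of representatives, and put $s=\#B$. Collecting equivalent terms gives $\tilde f=\sum_{b\in B}\tilde c_b\e(b\cdot t)$. Since $\dim Y>0$, the differences of equivalent frequencies span a proper subspace of $\Q^n$. Choose a nonzero $v\in\Z^n$ orthogonal to it. Then $f=\tilde f$ on $t+\R v$ for every $t\in Y$, which proves the first assertion.

For $j\notin I$, let $\D_jg$ be the Jacobian determinant of $(Q_1,\ldots,Q_r,g)$ with respect to $((t_l)_{l\in I},t_j)$. This vector field annihilates each $Q_l$, and in the local coordinates on $Y$ it equals $J\,\partial/\partial t_j$. For distinct $a,b\in B$, the vectors $(m_j)$ for which $\sum m_j\D_j$ annihilates $(a-b)\cdot t$ identically on $Y$ form a proper subspace. Choose a nonzero integer vector of size $O(1)$ outside all these subspaces, and put $\D=\sum m_j\D_j$.

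The field $\D$ has no zero on $Y$. Its trajectories lie over lines in the local coordinates, so they are pieces of algebraic curves. Lemma~\ref{lem:indep} applies to a trajectory through a point where all the $\D((a-b)\cdot t)$ are nonzero. Hence $W(t)=W_B(t,2\pi i)$ is not identically zero on $Y$.

Let $t_0$ be as in the second assertion. Multiplying $W_B(t_0,\tau)$ by $q^{O(d)}$ gives a nonzero integer polynomial of degree $O(1)$ and norm $H^{O(1)}$. Mahler's measure yields $|W(t_0)|\ge H^{-O(1)}$. Cramer's rule now recovers the numbers $\tilde c_b\e(b\cdot t_0)$ from the derivatives of $\tilde f$, and gives
\[
 \max_{j<s}|\D^j\tilde f(t_0)|\ge H^{-C_1}\|\tilde f\|
\]
for some $C_1=O(1)$. Enlarge $C_1$ so that the nonzero rational number $J(t_0)$ has modulus at least $H^{-C_1}$. We may also assume that, on $[-1,1]^n$, the vectors $\D$ and $\nabla J$ have length at most $H^{C_1}$ and $|\D^s\tilde f|\le H^{C_1}\|\tilde f\|$.

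Let $\gamma$ be the real trajectory of $\D$ through $t_0$, and put $T=H^{-C_2}$ with $C_2=O(1)$ large. For times in $[-T,T]$ the trajectory stays within $H^{-3}$ of $t_0$ and avoids $J=0$, so it stays in $Y$. All norms on polynomials of degree less than $s$ are equivalent. Taylor's formula therefore gives, on each half of $[-T,T]$,
\[
 \max|\tilde f\circ\gamma|\ge\bigl(c\,T^{s-1}H^{-C_1}-T^sH^{C_1}\bigr)\|\tilde f\|,
\]
with $c=c(s)>0$. For large $C_2$ the second term is at most half the first. The assertion follows.
\end{proof}

The loss in this lemma is a \emph{bounded} power of $H$, however large $d$ is. This is the source of the improved threshold.

\subsection{Components on a plane curve}
\begin{lemma}\label{lem:components}
Let $n=2$, and let $G\in\Z[t_1,t_2]$ be absolutely irreducible of degree $m$. Let $\mathcal C$ be the set of nonsingular real points of $G=0$ in $(-1,1)^2$. For every $\varepsilon>0$, the set $\{t\in\mathcal C:|f(t)|<\varepsilon\}$ has $O(m^2)$ connected components.
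\end{lemma}
\begin{proof}
Use the field $\D=G_{t_2}\partial_1-G_{t_1}\partial_2$, which is tangent to $\mathcal C$ and nonzero there. Define equivalence of frequencies on the curve as above. Choose representatives $0,\pm b_1,\ldots,\pm b_r$ for the classes in $A-A$. On $\mathcal C$, the function $|f|^2-\varepsilon^2$ is a real linear combination of
\[
 \phi_0=1,\qquad \phi_{2j-1}=\cos(2\pi b_j\cdot t),\qquad \phi_{2j}=\sin(2\pi b_j\cdot t)\qquad(1\le j\le r).
\]
Let $w_l$ be the Wronskian of $\phi_0,\ldots,\phi_l$, and let $h_j$ be that of $\phi_0,\ldots,\phi_{2j-2},\e(b_j\cdot t)$. Pass to exponentials by column operations. This shows that $w_{2j}$ and $q_j=h_j\,\e(-b_j\cdot t)$ are polynomials of degree $O(m)$. By Lemma~\ref{lem:indep}, neither is divisible by $G$. Linearity and Jacobi's identity for Wronskians give, on $\mathcal C$,
\begin{equation}\label{eq:jacobi}
 \operatorname{Re}h_j=w_{2j-1},\qquad \operatorname{Im}(\overline{h_j}\,\D h_j)=w_{2j-2}w_{2j}.
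\end{equation}

Let $q_j^*$ be the real or the imaginary part of $q_j$, chosen not to be divisible by $G$. By the Milnor--Thom bound, $\mathcal C$ has $O(m^2)$ components. Remove one point from each compact component, and remove the zeros of all $w_{2j}$ and $q_j^*$. By B\'ezout's theorem this removes $O(m^2)$ points and leaves $O(m^2)$ open arcs.

On each arc, \eqref{eq:jacobi} shows that a continuous argument of $h_j$ is strictly monotone. This argument is $2\pi b_j\cdot t+\arg q_j$. The first summand is bounded. The second stays in an interval of length $\pi$, because $q_j^*\ne0$. Hence $w_{2j-1}$ has $O(1)$ zeros on the arc. Remove these too.

There remain $O(m^2)$ arcs on which none of $w_0,\ldots,w_{2r}$ vanishes. On such an arc, parametrized by the flow of $\D$, a nontrivial real combination of $\phi_0,\ldots,\phi_{2r}$ has at most $2r$ zeros. This is P\'olya's extension of Rolle's theorem \cite{Polya}. So the sublevel set has at most $2r+1$ components in each arc. Restoring the removed points adds $O(m^2)$ components at most.
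\end{proof}

\section{An exceptional-set bound at every scale}\label{sec:scale}
We now prove Theorem~\ref{thm:scale}. Write $\E=\E(f,N,N^{-\lambda})$, and assume $f\ne0$. There are at most $N^{n+1}$ points of order at most $N$. After enlarging $C$, we may therefore assume that $\lambda\ge2C_0$, where $C_0=C_0(A)$ is a large constant.

\subsection{Two variables}
\begin{proof}[Proof of Theorem~\ref{thm:scale} for $n=2$]
Put $L=2\log(11N)\le9\log N$ and $\Lambda=\min\{L,\lambda/C_0\}\ge2$. Then
\begin{equation}\label{eq:small}
 N^{-\lambda}\le e^{-C_0\Lambda L/9}.
\end{equation}
Cover the torus by $h^2$ squares of side $1/h$ with centers in $h^{-1}\Z^2$, where $h=\lceil10e^{L/\Lambda}\rceil$. Since $h^2\ll N^{18C_0/\lambda}$, it suffices to show that each square contains $O(\Lambda^2)$ points of $\E$.

Translate the center of a square to the origin. This changes only the phases of the coefficients of $f$. The points to be counted become rational points $t$ with $\max|t_j|\le e^{-L/\Lambda}/20$ and denominator at most $Nh\le e^L$. Up to a factor of modulus $1$, we have $f(t)=F(\e(t))$, where $F$ has partial degrees $O(1)$ and $\|F\|=\|f\|\ge\omega_f$. For large $C_0$, Proposition~\ref{prop:aux} applies by \eqref{eq:small}. It gives a nonzero integer polynomial $Q$ through all the points, with degree at most $d=O(\Lambda)$ and $\|Q\|\le e^{\kappa dL}$.

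Let $G\in\Z[t_1,t_2]$ be an irreducible factor of $Q$, of degree $m\ge1$. We claim that it vanishes at $O(m^2)$ of the points. Summing over the factors then gives $O(d^2)$, as required.

If $G$ is not absolutely irreducible, each of its rational zeros lies on all its conjugate components, and B\'ezout's theorem proves the claim. Otherwise put $H=4^de^{\kappa dL}$. By \eqref{eq:mahler}, $\|G\|\le H$. A nonzero partial derivative $J$ of $G$ makes $G$ into an $(m,H)$-system of rank $1$ with irreducible locus. Let $\tilde f$ and $W$ be given by Lemma~\ref{lem:escape}, and discard the $O(m^2)$ zeros of $JW$ on the curve.

For large $C_0$ we have $N^{-\lambda}\le H^{-K}$. Every remaining point $t_0$ therefore lies in
\[
 \{t\in\mathcal C:|f(t)|<H^{-K}\|\tilde f\|\}.
\]
By Lemma~\ref{lem:escape}, the component of this set containing $t_0$ lies within $H^{-3}$ of $t_0$. Distinct rational points of denominator at most $H$ are at least $H^{-2}$ apart. Thus no component contains two of the points, and Lemma~\ref{lem:components} proves the claim.
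\end{proof}

\subsection{Any number of variables}
\begin{proof}[Proof of Theorem~\ref{thm:scale} for $n\ge3$]
Lift $\E$ to $[-\frac12,\frac12)^n$, and put
\[
 L=\log N,\quad \Lambda=\min\{L,(\lambda/C_0)^{1/(n-1)}\},\quad d=\lceil\kappa\Lambda^{n-1}\rceil,\quad H=2^de^{\kappa dL},\quad \Theta=2\Lambda e^{L/\Lambda}.
\]
Then $L\le\Theta$, so $d$ and $\log H$ are $O(\Theta^n)$. Put $\varepsilon_0=H^{-K}$. For large $C_0$ we have $N^{-\lambda}\le\varepsilon_0/8$.

\emph{Claim.} The points of $\E$ on the locus of a $(d,H)$-system of rank $r<n$ are covered by the loci of $O(\Theta^{O_n(1)})$ such systems of rank $r+1$.

Put $w=n-r$. By B\'ezout's theorem the locus has at most $d^n$ components, each of degree at most $d^n$. Fix a component $Y$ meeting $\E$, and take $\tilde f$ and $W$ from Lemma~\ref{lem:escape}. Since $\omega_f>0$ on $\E$, we have $\tilde f\ne0$. Rescale $f$ so that $\|\tilde f\|=1$. Then $|\tilde f|<\varepsilon_0/8$ on $\E\cap Y$.

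Choose a Taylor polynomial $g$ of $\tilde f$, of degree $O(\log H)$, with $|g-\tilde f|\le\varepsilon_0/8$ on $[-1,1]^n$. Let $\bar g$ have the conjugate coefficients. Choose $\varepsilon\in(\varepsilon_0/4,\varepsilon_0/2)$ so that $g\bar g-\varepsilon^2$ is not identically zero on $Y$. Set
\[
 Z=\{t\in\overline Y\cap[-1,1]^n:\ (g\bar g-\varepsilon^2)(t)\,W(t)=0\},
\]
where $\overline Y$ is the Zariski closure. Then $\dim Z<w$. The variety $\overline Y$ is cut out by polynomials of degree at most $d^n$ \cite[Proposition~3]{Heintz}. Summing squared moduli, we can define $Z$ in the cube by one real polynomial of degree $O(d^n+\log H)$.

Every $t_0\in\E\cap Y$ lies within $H^{-3}$ of $Z$. Indeed, if $W(t_0)=0$ then $t_0\in Z$. Otherwise, along the path of Lemma~\ref{lem:escape}, the function $|g|$ rises from below $\varepsilon_0/4$ to at least $7\varepsilon_0/8$, so the path meets $Z$.

Proposition~\ref{prop:cover} now covers $\E\cap Y$ by the zero sets of $O(\Theta^{O_n(1)})$ nonzero polynomials $Q$ in the coordinates outside $I$. If $Q(t_0)=0$, then some $Q'=\partial^\alpha Q/\alpha!$ satisfies $Q'(t_0)=0$ and $\partial_jQ'(t_0)\ne0$ for an index $j\notin I$. It has integer coefficients, and $\|Q'\|\le2^d\|Q\|\le H$. Adjoin $Q'$ to the system and $j$ to $I$. As $Q'$ does not involve the old coordinates in $I$, the new Jacobian is $\pm J\,\partial_jQ'$, which is nonzero at $t_0$. There are at most $n(d+1)^n$ choices of $(\alpha,j)$ for each $Q$. This proves the claim.

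Start from the system of rank $0$ and apply the claim $n$ times. A locus of rank $n$ has at most $d^n$ points, so $\#\E\ll\Theta^{O_n(1)}$. Finally $\Theta\le2e\lambda N^{(C_0/\lambda)^{1/(n-1)}}$.
\end{proof}

\section{Periodicity and explicit exponents}\label{sec:period}
This section uses only Proposition~\ref{prop:aux}. A point where $f$ is small has about $R^n$ integer translates in a ball of radius $R$. The degree of an auxiliary polynomial through all these translates grows only linearly with $R$.

By a \emph{coset} we mean the image $T$ in $\R^n/\Z^n$ of $x_0+U$, where $x_0\in\Q^n$ and $U$ is a linear subspace defined over $\Q$. Let $\vol T$ be the covolume of $U\cap\Z^n$ in $U$, taken to be $1$ for a point. Its square is a positive integer, so $\vol T\ge1$. With $L=\log N$ and $w=\dim T$, define the weight
\[
 \wt T=L^{w(w-1)}\vol T .
\]

\begin{proposition}\label{prop:descent}
There are $C_1\ge1$ and $N_0$, depending only on $A$, such that the following holds for $N\ge N_0$. Let $T$ be a coset with $\dim T\ge1$ and $\vol T\le N$. Let $\Sigma\subset T$ consist of points $x$ of order at most $N$ satisfying
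\[
 |f(x)|<\exp(-C_1L\wt T)\,\sup_T|f| .
\]
Then $\Sigma$ is covered by cosets of smaller dimension whose weights sum to at most $C_1\wt T$.
\end{proposition}
\begin{proof}
Assume that $\Sigma$ is nonempty, and let $x_0$ be a lift of one of its points. Put $V=\vol T$, $\Gamma=U\cap\Z^n$, and
\[
 R=\lceil C_2VL^{(w-1)^2}\rceil,\qquad \Gamma_j=\{\gamma\in\Gamma:|\gamma|\le jR\}.
\]
The large constant $C_2$ is fixed below, and implied constants do not depend on it. The constants $C_1$ and $N_0$ are chosen after $C_2$.

\emph{The auxiliary polynomial.} By Hermite's inequality, $\Gamma$ has a basis $b_1,\ldots,b_w$ with $\prod|b_i|\ll V$. Each $|b_i|\ge1$, so each $|b_i|\le R$ when $C_2$ is large. Lift $\Sigma$ to $x_0+\sum[0,1)b_i$.

Write a point of $\Sigma+\Gamma_{2w}$ as $x_0+\sum y_ib_i$. The vector $y$ has denominator at most $N^2$. Cramer's rule and Hadamard's inequality give $|y_i|\ll R/|b_i|$. Choose positive integers $R_i\ll R/|b_i|$ such that $t_i=y_i/R_i$ always satisfies $|t_i|\le1/60$. For $N\ge N_0$ we have $R_i\le N^3$, so $t$ has denominator at most $N^{3n+2}$.

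Up to a factor of modulus $1$, the function $f(x_0+\sum R_it_ib_i)$ equals $F(\e(t))$. Here $F$ has partial degrees $O(R)$ and $\|F\|\ge\sup_T|f|>0$. Apply Proposition~\ref{prop:aux} in dimension $w$, with both of its parameters $\Lambda$ and $L$ equal to $(3n+2)\log N$. The degree is
\[
 d\ll RL^{w-1}.
\]
The smallness hypothesis holds for large $C_1$, because $dL\ll C_2L\wt T$. We obtain a nonzero polynomial $Q$ of degree at most $d$ on the complex affine space $x_0+U_\C$, vanishing on $\Sigma+\Gamma_{2w}$.

\emph{The zero estimate.} For $0\le j\le2w$ let
\[
 Z_j=\{z\in x_0+U_\C:\ Q(z+\gamma)=0\text{ for all }\gamma\in\Gamma_j\}.
\]
These sets decrease with $j$, contain $\Sigma$, and satisfy $Z_{j+1}+\Gamma_1\subset Z_j$. Each has at most $d^{w-r}$ irreducible components of dimension $r$. To see this, impose the equations one at a time. By B\'ezout's theorem, the sum of $d^{\dim Y}\deg Y$ over the components $Y$ never exceeds its initial value $d^w$.

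Fix $x\in\Sigma$. The $w+1$ local dimensions at $x$ of $Z_0,Z_2,\ldots,Z_{2w}$ are nonincreasing and lie in $\{0,\ldots,w-1\}$. So for some odd $j$, the sets $Z_{j-1}$ and $Z_{j+1}$ have a common irreducible component $Y$ through $x$. Put $r=\dim Y<w$. For every $\gamma\in\Gamma_1$, the translate $Y+\gamma$ is a component of $Z_j$. Indeed it lies in some component $Y'$ of $Z_j$, and $Y\subset Y'-\gamma\subset Z_{j-1}$ forces $Y=Y'-\gamma$.

Let $U'$ be the real span of $\{\gamma\in\Gamma_2:Y+\gamma=Y\}$. Let $s$ be its dimension and $V'$ the covolume of $U'\cap\Z^n$. The Zariski closure of $\Z\gamma$ is $\C\gamma$, so $Y$ is invariant under $U'_\C$. In particular $s\le r$.

The lattice $U'\cap\Z^n$ contains $s$ independent vectors of length at most $2R$. Its Voronoi cell thus has diameter $O(R)$, and it has $O(R^s/V')$ vectors of length at most $2R$. On the other hand $\#\Gamma_1\gg R^w/V$, by Blichfeldt's principle. Hence
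\begin{equation}\label{eq:translates}
 \frac{R^{w-s}V'}{V}\ll\#\{Y+\gamma:\gamma\in\Gamma_1\}\le d^{w-r}\ll(RL^{w-1})^{w-r}.
\end{equation}
If $s<r$, then $r\ge1$ and \eqref{eq:translates} gives $R\ll VL^{(w-1)^2}$. Fix $C_2$ so large that this is false. Then $s=r$ and $Y=x+U'_\C$. The image $T'$ of $x+U'$ is a coset through $x$ of dimension $r$ and volume $V'$.

\emph{Summing the weights.} Fix $j$ and $r$, and keep one $Y$ for each distinct coset $T'$ obtained with these values. The real points of $Y+\gamma$ project onto $T'$. Distinct cosets therefore give disjoint families of components of $Z_j$. Summing the first inequality of \eqref{eq:translates} over these cosets gives
\[
 \sum_{T'}\vol T'\ll VL^{(w-1)(w-r)}.
\]
Multiply by $L^{r(r-1)}\le L^{(w-1)r}$ to obtain $\sum\wt T'\ll\wt T$. There are only $w^2$ pairs $(j,r)$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
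Bounded $N$ can be absorbed into $C$. Assume then that $N\ge N_0$ and $C_1^nL^\mu\le N$. Take $C\ge C_1^n$, and let $\E$ be the set to be counted.

The whole torus has weight $L^\mu$. Starting from it, replace each positive-dimensional coset $T$ by the cosets that Proposition~\ref{prop:descent} gives for $\Sigma=\E\cap T$, and repeat. After $j$ rounds the total weight is at most $C_1^jL^\mu$. Also $\omega_f(x)\le\sup_T|f|$ whenever $x\in T$ and $\dim T\ge1$. So the hypotheses of the proposition hold in each of the first $n$ rounds. After these rounds only points remain, and each has weight $1$.
\end{proof}

\section{Conjugates and prime orders}\label{sec:conj}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $f(x)=1+2\cos(2\pi x_1)+2\cos(2\pi x_2)$. We first check that $\omega_f\ge1$. If $v_1v_2\ne0$, the function $s\mapsto f(x+sv)$ has mean value $1$. If exactly one coordinate of $v$ is nonzero, it has a Fourier coefficient of modulus $1$. In both cases its maximum modulus is at least $1$.

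The triples $(N,a,b)$ correspond bijectively to the points $(a/N,b/N)$ of exact order $N$. Let $X\ge e^4$. A triple counted by the theorem with $\sqrt X<N\le X$ gives a point of $\E(f,X,X^{-\lambda})$, where $\lambda=\frac14\log X$. By Theorem~\ref{thm:scale} there are $O((\log X)^2)$ such points. Apply this to $X,X^{1/2},X^{1/4},\ldots$ and sum the geometric series. The orders below $e^4$ contribute $O(1)$.

The conjugates of $\alpha_N(a,b)$ are the numbers $\alpha_N(ta,tb)$ with $t\in(\Z/N\Z)^\times$. Because $\gcd(a,b,N)=1$, distinct $t$ give distinct triples. The last assertion follows on taking $X=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Implied constants now depend on $k$. We may assume that $N$ is large. Put $L=\log N$ and $\delta=\exp(-2^{-k}L^{k-1}/k)$. For $J\subset\{1,\ldots,k\}$ with $\#J\ge2$ and least element $j_0$, let
\[
 f_J(x)=c_{j_0}+\sum_{j\in J\setminus\{j_0\}}c_j\e(x_j),\qquad \E_J=\E(f_J,N,\delta).
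\]
Then $\#\E_J\ll L^E$ for some $E=E(k)\ge1$. For $\#J\ge3$ this is Theorem~\ref{thm:scale} with $\lambda=2^{-k}L^{k-2}/k$. For $\#J=2$ it follows from Theorem~\ref{thm:explicit}.

Call a point $y\in\Q^k/\Z^k$ of order at most $N$ \emph{good} if $(y_j-y_{j_0})_{j\in J\setminus\{j_0\}}\notin\E_J$ for every $J$. Fix a good $y$, and write $u_I=\sum_{j\in I}c_j\e(y_j)$. The mean of $f_J$ along any closed line through a point is a nonempty proper subsum of $f_J$ at that point. So each $J$ has a nonempty proper subset $I$ with $|u_J|\ge\delta|u_I|$. Since $|u_{J\setminus I}|\le|u_J|+|u_I|$, we get
\[
 |u_J|\ge\tfrac12\delta\max\{|u_I|,|u_{J\setminus I}|\}.
\]
Induction on $\#J$ gives $|u_J|\ge(\delta/2)^{\#J-1}\max_{j\in J}|c_j|$. For large $N$ it follows that
\begin{equation}\label{eq:good}
 \Bigl|\sum_{j=1}^kc_j\e(y_j)\Bigr|\ge(\delta/2)^{k-1}\ge\exp\{-(L/2)^{k-1}\}.
\end{equation}

For assertion 1 take $y_j=ta_j/N$. A given point of $\E_J$ arises from at most $g$ classes $t$. So $y$ is good for all but $O(gL^E)$ classes.

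For assertion 2 let $\sqrt N<p\le N$ and $y_j=a_j/p$, with the $a_j$ distinct. If $y$ is not good, some $\E_J$ contains a point of exact order $p$. This happens for $O(L^E)$ primes. For the other primes in the range, \eqref{eq:good} gives the required bound because $\log p>L/2$. Now sum over $N=X,X^{1/2},X^{1/4},\ldots$ as before.

For the last assertion, repeat the argument with $E=(k-1)(k-2)$ and $\delta=\exp(-C'L^{E+1})$, where $C'$ is large, and use Theorem~\ref{thm:explicit} for every $J$.
\end{proof}

\section{Limitations and future work}\label{sec:limits}
\paragraph{What is and is not proved.}
The theorems bound the number of exceptional sums and give no lower bound for those sums. Cheng's conjecture and Myerson's problem are not settled here. Our arguments use no arithmetic property of the coefficients, and complex coefficients can make $f$ arbitrarily small at any one prescribed point. Removing the last exceptions therefore needs a different input.

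A proof of Vojta's conjecture has recently been announced by OpenAI; see the account in \cite{HJ}. Nothing here depends on it. Even when assumed uniformly in the degree, $abc$ yields only the bound $\exp(-o(p))$ through the argument of \cite{Cheng}.

\paragraph{Scope and possible extensions.}
We do not claim that the exponents in Theorem~\ref{thm:A} are optimal. They are where Lemma~\ref{lem:rank} stops: about $d^2$ monomials must outnumber a space of dimension about $d\log N$, and a curve of degree about $\log N$ can pass through about $(\log N)^2$ arbitrary points. For $n\ge3$, Theorem~\ref{thm:scale} reaches the threshold $\exp\{-(\log N)^n\}$ and Theorem~\ref{thm:explicit} reaches the count $(\log N)^{n(n-1)}$. It would be natural to obtain both at once, as Theorem~\ref{thm:scale} does for $n=2$.

\end{document}
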